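\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Persistent cylindrical singularities\\ of area-minimizing currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
Let $C\subset\R^N$ be an area-minimizing cone whose link is smooth and has Morse index $N+m$. In \cite{CLW1}, A. Carlotto, Y. Li and Z. Wang proved that if $m>0$, strongly isolated singularities modelled on $C$ disappear for a generic metric. Their theorem leaves open what happens to the cylinders $C\times\R^k$. We show that these need not disappear. If $C$ satisfies a strict form of Lawlor's criterion and a spectral condition, and if $k\geq m$, then for an open set of metrics every minimizer in a given homology class has points with tangent cone $C\times\R^k$. This applies to the cones over the odd-dimensional real projective spaces. In every dimension $d\geq14$ and codimension $c\geq5$, we obtain persistent singularities which are neither self-intersections nor forced by a non-bounding link.

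\section{Introduction}
Let $\Sigma$ be a closed connected oriented minimal submanifold of dimension $n-1\geq2$, embedded in the unit sphere of $\R^N$ and not totally geodesic, and let $C$ be the cone over $\Sigma$. The \textit{cylinder}
$$\CC=C\times\R^k\subset\R^N\times\R^k$$
has dimension $d=n+k$ and codimension $c=N-n$. It is singular along its \textit{spine} $\{0\}\times\R^k$. We write $X=(x,t)$ for the points of $\R^N\times\R^k$, and $r=|x|$.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N+k$. Every class $\alpha\in H_d(M,\Z)$ contains integral currents of least mass, which we call \textit{$g$-minimizers}. A point $p$ is a \textit{$\CC$-point} of such a current if every tangent cone at $p$ is the image of $\CC$, with multiplicity one, by a linear isometry from $\R^{N+k}$ to $(T_pM,g)$.

\subsection{Genericity}
\textbf{Isolated singularities.}
S.-T. Yau and B. White asked whether the singularities of minimizers disappear after a generic perturbation of the metric, see \cite[Problem 5.16]{Br} and the account in \cite{Liu2}. They do for surfaces \cite{Wh}, and for hypersurfaces of dimension at most 10 \cite{HS,CMSW}. In general they do not, as Z. Liu proved in \cite{Liu1,Liu2}. His persistent singularities are of two kinds: transverse self-intersections, and cones over manifolds which do not bound, such as $\mathbb{CP}^2$, possibly multiplied by a Euclidean factor.

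Which cones can persist is partly decided by the Morse index of the link. The normal parts of the constant vectors give $N$ negative directions, and
$$m=\operatorname{index}(\Sigma)-N\geq0$$
is called the \textit{effective index}. A singular point is \textit{strongly isolated} if some tangent cone there has multiplicity one and a smooth link.
\begin{thm}[\cite{CLW1}]\label{CLW}
For a generic metric on a closed manifold, if all the singular points of a stationary integral varifold are strongly isolated, then all their links have effective index zero.
\end{thm}
Conversely, the same authors \cite{CLW2} proved that the cones over the four Veronese projective planes persist. These links have effective index zero, see \cite{RS,CLW2}, and none of them bounds.\\

\noindent
\textbf{Cylindrical singularities.}
Theorem \ref{CLW} says nothing when $k>0$, and two questions remain. If $m>0$, so that $C$ can be perturbed away, can $C\times\R^k$ be perturbed away too? And is every persistent singularity either a self-intersection or forced by a non-bounding link? We will show that the answer to both is no.

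For $n\geq4$ even, let $C_n$ be the cone over the Veronese embedding of $\RP^{n-1}$ in the space of traceless symmetric $n\times n$ matrices. It has dimension $n$ and codimension $\frac12(n+1)(n-2)$, and we may view it in any larger Euclidean space. Its effective index is
$$m_n=\tfrac1{12}\,n(n+1)(n+2)(n-3).$$
\begin{thm}\label{veronese}
Let $n\geq4$ be even, $d\geq n+m_n$ and $c\geq\frac12(n+1)(n-2)$. Let $M$ be a closed connected manifold of dimension $d+c$, and let $\alpha\in H_d(M,\Z)$ be a non-torsion class represented by a closed connected oriented submanifold. Then there is a nonempty open set of metrics $g$ on $M$ for which every $g$-minimizer in $\alpha$ has $(C_n\times\R^{d-n})$-points. They form a set of Hausdorff dimension at least $d-n-m_n$.
\end{thm}
The cone $C_n$ itself is excluded by Theorem \ref{CLW}, and its link bounds a smooth oriented submanifold of the unit ball, see Section \ref{examples}. The first case is $n=4$, where $m_4=10$ and the theorem holds for $d\geq14$ and $c\geq5$.

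Liu conjectures in \cite{Liu1} that for $c\geq5$, generic minimizers are smooth if $d\leq4$ and have a singular set of dimension at most $d-5$ otherwise. We do not decide this. Theorem \ref{veronese} shows however that it cannot be proved by dimension reduction alone, since tangent cones with a $(d-4)$-dimensional spine occur for an open set of metrics.

\subsection{Conditions on the cone}
Theorem \ref{veronese} is a case of a general criterion with two hypotheses. The first is a strict form of the curvature criterion of G. Lawlor \cite{La}. Near $C$, write $x=a(\theta+\nu)$, where $a>0$, $\theta\in\Sigma$, and $\nu$ is normal to $C$ at $\theta$. Put $\tau=|\nu|$, and let $\omega$ be the pull-back by $\theta$ of the volume form of $\Sigma$.
\begin{definition}
The cone satisfies \emph{(L)} if $(a,\theta,\nu)$ are coordinates on an open set $\{\tau<\tau_0\}$, and if there are $c_0>0$ and a smooth even function $w$ with compact support in $(-\tau_0,\tau_0)$ and $w(0)=1$, such that the form
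$$\beta=\tfrac1n\,a^nw(\tau)\,\omega$$
satisfies $|\dd\beta|\leq1-c_0\tau^2$ on this open set.
\end{definition}
The second hypothesis concerns the operator $H=\nabla^{\perp*}\nabla^\perp-A^tA$ on the normal bundle of $\Sigma$ in the sphere, where $A$ is the second fundamental form. The Jacobi operator of $\Sigma$ is $H-(n-1)$. The normal parts $b^\perp$ of the constant vectors lie in $\ker H$, and those of the infinitesimal rotations lie in $\ker(H-(n-1))$.
\begin{definition}
The cone satisfies \emph{(S)} if $H\geq0$ and if both kernels contain nothing else.
\end{definition}
Under (S), $m$ is the number of eigenvalues of $H$ in $(0,n-1)$. Note that (S) forces $c\geq2$, since on a hypersurface the unit normal is a negative direction for $H$.
\begin{thm}\label{main}
Assume that $C$ satisfies \emph{(L)} and \emph{(S)}, and that $k\geq m\geq1$. Let $M$ be a closed connected manifold of dimension $N+k$, and let $\alpha\in H_d(M,\Z)$ be a non-torsion class represented by a closed connected oriented submanifold. Then there is a nonempty $C^3$-open set of smooth metrics $g$ for which the $\CC$-points of every $g$-minimizer in $\alpha$ form a set of positive $(k-m)$-dimensional Hausdorff measure.
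\end{thm}
The idea is the following. The slice of a minimizer at a point $t$ of the spine leaves $C$ along $m$ unstable modes, whose coefficients define a map from $\R^k$ to $\R^m$. When $k\geq m$, this map can have zeros which survive perturbation. Condition (S) ensures that the variation of the coefficients with $t$ creates no further instability.

We make this rigorous by a form of the topological principle of T. Wa\.zewski \cite{Wa}, with the scale as time. Blow-ups at cylindrical cones, and the description of their Jacobi fields, go back to L. Simon \cite{Si2,Si3}. His non-concentration estimate assumes many points of high density, which we do not have. In codimension one this assumption can be avoided with barriers \cite{Sz,ES}; we use the calibration instead. The construction of the reference cycle in Section \ref{closed} follows N. Smale \cite{Sm}, Y. Zhang \cite{Zh} and Liu \cite{Liu1}.

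\section{Minimizers near a cylinder}
In this section $C$ satisfies (L) and (S), and $k\geq1$. The symbols $\lesssim$ and $\gtrsim$ hide positive constants depending only on $\CC$, and $B_\rho$ is the ball of radius $\rho$ centred at the origin of $\R^{N+k}$.

\subsection{The excess and the linearized problem}
Let $D=\dist(\cdot,\CC)$. Fix $\tau_1$ so small that on $\{\tau\leq2\tau_1\}$, the nearest point of $\CC$ is $\pi(X)=(a\theta,t)$. Outside $\{\tau<\tau_1\}$ we have $D\gtrsim r$. Extend $\beta$ by zero, and put $\Phi=\dd\beta\wedge\dd t$, where $\dd t=\dd t_1\wedge\dots\wedge\dd t_k$. This form restricts to the volume form of $\CC$, and by (L),
\begin{equation}\label{strict}
1-|\Phi|\gtrsim D^2/r^2 .
\end{equation}
It is not smooth along the spine. However $|\beta|\lesssim r$, and a $d$-dimensional integral current gives no mass to the spine. Cutting $\beta$ off near the spine and passing to the limit, we see that Stokes' formula holds for smooth multiples of $\beta\wedge\dd t$.

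A normal field $v$ on $\CC\cap\{r>0\}$ is a Jacobi field if
\begin{equation}\label{jacobi}
\partial_r^2v+\frac{n-1}r\,\partial_rv+\Delta_tv-\frac1{r^2}Hv=0 .
\end{equation}
If $H\phi=h\phi$, then $r^\gamma\phi$ is a solution, where $\gamma\geq0$ and $\gamma(\gamma+n-2)=h$. Let $U$ be the span of those with $\gamma<1$. It has dimension $N+m$, and it is spanned by the fields $b^\perp$ and by
$$r^{\gamma_1}\phi_1,\dots,r^{\gamma_m}\phi_m,\qquad 0<\gamma_i<1,$$
where the $\phi_i$ are orthonormal eigensections with eigenvalues $h_i$.

A \textit{rotation field} is a field $(BX)^\perp$ with $B$ skew-symmetric. By (S), the rotation fields are exactly the combinations of the $t_ib^\perp$ and of the $r\phi$ with $H\phi=(n-1)\phi$. Hence they are orthogonal to $U$ for any weight which is a function of $(r,|t|)$.

\begin{definition}
An integral $d$-current $T$ without boundary in an open subset of $\R^{N+k}$ is \emph{$\delta$-admissible} there if it is minimizing for a metric at $C^3$-distance at most $\delta^3$ from the Euclidean one, and if $\|T\|(B_\rho(X))\leq M_0\rho^d$ for all balls in this set.
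\end{definition}
Here $M_0$ is a large constant depending only on $\CC$, and $\|T\|$ is the Euclidean mass measure. We denote by $T_{p,s}$ the image of $T$ under $X\mapsto(X-p)/s$. For $s\leq1$, this operation preserves admissibility.

We will use two standard facts. Firstly, a sequence of $\delta_j$-admissible currents with $\delta_j\to0$ subconverges to a Euclidean minimizer, both as currents and as varifolds \cite[\S34]{Si1}. Secondly, if the limit is $\pm\CC$, then by Allard's theorem \cite{Al} the currents are $C^2$-small normal graphs over $\CC$ on compact sets disjoint from the spine.

Let $\OO$ be the orbit of the set $\CC$ under $O(N+k)$, with an invariant Riemannian metric. Put $\chi=(1-|X|)_+$ and $\|v\|^2=\int_\CC\chi|v|^2$. For $K\in\OO$, define
\begin{gather*}
E(T,K)^2=\int\chi\,\dist(X,K)^2\,\dd\|T\|,\qquad \mu(T)=\frac{\int\chi\,\dd\|T\|}{\int\chi\,\dd\|\CC\|},\\
E(T)=\min_{K\in\OO}E(T,K)+\big(|\mu(T)-1|-\tfrac12\big)_+ .
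\end{gather*}
The last term only fixes the multiplicity. Indeed, if $T_j$ is $\delta_j$-admissible in $B_4$, with $\delta_j\to0$ and $E(T_j)\to0$, then by the constancy theorem a subsequence converges in $B_1$ to $\pm K$ for some $K\in\OO$. In particular $\mu(T_j)\to1$.

Lastly, fix a nonzero smooth function $\zeta\geq0$ of $(r,|t|,\tau)$, with compact support in $B_1\cap\{r>0,\ \tau<\tau_1\}$ and not identically zero on $\CC$. Define $\uu(T)$ and $\uu_0(v)$ in $U^*$ by
$$\uu(T)(\psi)=\int\zeta\,\langle X-\pi X,\psi(\pi X)\rangle\,\dd\|T\|,\qquad \uu_0(v)(\psi)=\int_\CC\zeta\,\langle v,\psi\rangle .$$
The map $\uu_0$ vanishes on rotation fields and is injective on $U$. The stabilizer of $\CC$ preserves $U$ and $\zeta$, hence it preserves the condition $\uu(T)=0$.

\begin{lemma}\label{compare}
There is $\delta_1>0$ such that if $T$ is $\delta_1$-admissible in $B_4$ and $E(T)\leq\delta_1$, then for all $K,K'\in\OO$,
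$$|E(T,K)-E(T,K')|\lesssim\dist(K,K')\lesssim E(T,K)+E(T,K').$$
\end{lemma}
\begin{proof}
The first inequality follows from the mass bound. If the second fails, there are $T_j$ and $K_j'$ with $E(T_j)\to0$ and $E(T_j,\CC)+E(T_j,K_j')=o(\ell_j)$, where $\ell_j=\dist(\CC,K_j')$ and the metrics tend to the Euclidean one. Then, along a subsequence, $T_j\to\pm\CC$ in $B_1$ and $\ell_j\to0$. So $K_j'=\exp(\ell_jB_j)\CC$, where $B_j$ subconverges to some $B$ outside the Lie algebra of the stabilizer.

Over a compact set $\Omega\subset\CC\cap B_1\cap\{r>0\}$, the current $T_j$ is a graph. The triangle inequality gives $\int_\Omega\dist(X,K_j')^2=o(\ell_j^2)$, so that $(BX)^\perp=0$ on $\Omega$. Since $\Omega$ is arbitrary, $B$ is tangent to $\CC$, a contradiction.
\end{proof}

\begin{prp}\label{blowup}
Let $T_j$ be $\delta_j$-admissible in $B_4$, with $\delta_j\to0$, $T_j\to\CC$ and $\int_{B_4}D^2\,\dd\|T_j\|=O(\delta_j^2)$. Let $u_j$ be the graph function of $T_j$. Then, along a subsequence, $u_j/\delta_j$ converges in $C^2_{loc}$ on $\CC\cap B_4\cap\{r>0\}$ to a Jacobi field $v$ such that $\int_{\CC\cap B_1}|v|^2/r^2<\infty$. Moreover
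$$\frac{\uu(T_j)}{\delta_j}\to\uu_0(v),\qquad\frac{E(T_j,\CC)}{\delta_j}\to\|v\|,\qquad\frac{E(T_j)}{\delta_j}\to\min_B\|v-(BX)^\perp\| .$$
\end{prp}
We call $v$ the \textit{blow-up} of the sequence.
\begin{proof}
Interior estimates for the minimal surface system give $\|u_j\|_{C^{2,1/2}}=O(\delta_j)$ on compact sets disjoint from the spine. This gives the convergence to a Jacobi field, and the first limit. For the rest we need the following lemma, which is proved in the appendix.
\begin{lemma}\label{hardy}
We have $\int_{B_1}D^2r^{-2}\,\dd\|T_j\|=O(\delta_j^2)$.
\end{lemma}
The bound on $v$ follows by Fatou's lemma. Now let $K_j=\exp(\delta_jB_j)\CC$ with $B_j\to B$. On $B_1$ we have $\dist(\cdot,K_j)\leq D+O(\delta_j)$. By Lemma \ref{hardy} and the mass bound, the region $\{r<\sigma\}$ contributes $O((\sigma^2+\sigma^n)\delta_j^2)$ to $E(T_j,K_j)^2$, uniformly in $\sigma$. Therefore
$$E(T_j,K_j)/\delta_j\to\|v-(BX)^\perp\| .$$
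By Lemma \ref{compare}, the cones minimizing $E(T_j,\cdot)$ are of this form along a subsequence. Since $\mu(T_j)\to1$, the two other limits follow.
\end{proof}

\subsection{A Liouville theorem}
\begin{prp}\label{liouville}
Let $v$ be a Jacobi field on $\CC\cap\{r>0\}$ such that $|v|^2/r^2$ is integrable on bounded sets, and $\int_{B_\rho}|v|^2=O(\rho^{d+2}\log^2\rho)$ as $\rho\to\infty$. Then $v$ is the sum of an element of $U$ and of a rotation field.
\end{prp}
\begin{proof}
Let $H\phi=h\phi$ and $f(r,t)=\int_\Sigma\langle v,\phi\rangle$. This function solves (\ref{jacobi}) with $H$ replaced by $h\geq0$, and it satisfies the same bounds as $v$ for the measure $r^{n-1}\dd r\,\dd t$.

Multiply the equation by $\eta^2f$, where $\eta$ cuts off outside $B_{2\rho}$ and inside $\{r<2\sigma\}$. The inner cut-off costs at most a constant times $\int_{B_{2\rho}\cap\{r<2\sigma\}}f^2/r^2$, which tends to zero with $\sigma$. Hence
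\begin{equation}\label{caccio}
\int_{B_\rho}|\nabla_tf|^2\lesssim\rho^{-2}\int_{B_{2\rho}}f^2 .
\end{equation}
After a mollification in $t$, all the $t$-derivatives of $f$ satisfy the same hypotheses. Iterating (\ref{caccio}) and letting $\rho\to\infty$ shows that those of order larger than $d/2+1$ vanish. So $f$ itself is a polynomial in $t$, of some degree $q$.

A nonzero coefficient of degree $q$ is a function of $r$ which solves the equation, that is $c_1r^\gamma+c_2r^{2-n-\gamma}$. The integrability of $f^2/r^2$ gives $c_2=0$. Applying (\ref{caccio}) $q$ times gives $\gamma+q\leq1$. Thus $q\leq1$, so that $\Delta_tf=0$ and every coefficient is a multiple of $r^\gamma$. The only possibilities are $q=0$ with $\gamma\leq1$, and $q=1$ with $\gamma=0$. By (S) this is the claim.
\end{proof}

\begin{cor}\label{isolated}
There is $\delta_2>0$ such that every Euclidean minimizing cone $K$ with $E(K)\leq\delta_2$ is congruent to $\CC$.
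\end{cor}
\begin{proof}
Otherwise there are minimizing cones $K_j\to\CC$ with $E(K_j)=E(K_j,\CC)=\delta_j>0$. Their blow-up is homogeneous of degree one, so it is a rotation field by Proposition \ref{liouville}. Then $E(K_j)/\delta_j\to0$ by Proposition \ref{blowup}, which is absurd.
\end{proof}

\subsection{Leaving the cylinder}
The next proposition says that if we zoom in on a minimizer and see it move away from the cylinders, then it does so in a direction of $U$.
\begin{prp}\label{exit}
For every $\Gamma>0$ there are $R>1$ and $\delta_0>0$ with the following property. Let $\delta\leq\delta_0$, let $T$ be $\delta$-admissible in $B_5$, $p\in B_1$, $0<\sigma\leq1/R$ and $Q\in O(N+k)$. Put $e(s)=E(T_{p,s})$ and assume that
$$\max_{[1/R,1]}e\leq\delta,\qquad 2\delta\leq\max_{[\sigma,1]}e\leq3\delta,\qquad E(T_{p,\sigma},Q\CC)\leq\Gamma\delta .$$
Then $\uu(Q^{-1}T_{p,\sigma})\neq0$.
\end{prp}
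\begin{proof}
Suppose that we have counterexamples with $R_j\to\infty$ and $\delta_j\to0$. Let $s_j$ be a point where $e_j$ attains its maximum on $[\sigma_j,1]$. Then $s_j<1/R_j$. Put $S_j=(T_j)_{p_j,s_j}$. After a rotation, $\CC$ minimizes $E(S_j,\cdot)$.

For any current $S$ and $1\leq\lambda\leq2$, we have $E(S,K)\lesssim E(S_{0,\lambda},K)$. By Lemma \ref{compare}, optimal cones at two scales of $[s_j,1]$ within a factor 2 of each other are thus at distance $\lesssim\delta_j$. Summing over dyadic scales,
$$E((S_j)_{0,\rho},\CC)\lesssim\delta_j(1+\log\rho)\qquad\text{for }1\leq\rho\leq1/s_j .$$
After passing to a subsequence and possibly reversing the orientation, $S_j\to\CC$ on all balls. By Proposition \ref{blowup} and a diagonal argument, there is a blow-up $v$ on the whole of $\CC$, which satisfies the hypotheses of Proposition \ref{liouville}. Let $\psi\in U$ be such that $v-\psi$ is a rotation field.

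Write $\psi_\rho(X)=\psi(\rho X)/\rho$. Since $U$ is orthogonal to the rotation fields, Proposition \ref{blowup} gives
$$e_j(\rho s_j)/\delta_j\to\|\psi_\rho\|\qquad\text{for every }\rho>0 .$$
In particular $\|\psi\|\geq2$. The components of $\psi$ of different degrees are orthogonal, and their degrees are less than one, so $\|\psi_\rho\|>\|\psi\|$ for $\rho<1$. By the choice of $s_j$, this forces $\sigma_j/s_j\to1$.

By Lemma \ref{compare}, $\dist(Q_j\CC,\CC)=O(\delta_j)$. Multiplying $Q_j$ on the right by an element of the stabilizer, we can assume that $Q_j=\exp(\delta_jB_j)$ with $B_j$ convergent. The blow-up of $Q_j^{-1}(T_j)_{p_j,\sigma_j}$ is then $\psi$ plus a rotation field. Since $\uu$ vanishes on these currents, $\uu_0(\psi)=0$. Hence $\psi=0$, a contradiction.
\end{proof}

\section{Minimizers in a closed manifold}\label{closed}
From now on, $C$, $k$, $M$ and $\alpha$ are as in Theorem \ref{main}, and $\T^k=\R^k/(20\pi\Z)^k$.

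\subsection{A calibrated cycle}
\begin{prp}\label{cycle}
There are a smooth metric $g_0$ on $M$ and a cycle $T_0\in\alpha$ with the following properties.
\begin{enumerate}
\item Outside a union $S$ of two $k$-tori, $T_0$ is a connected oriented submanifold. Each torus has a neighbourhood isometric to the flat $\{|x|<9\}\times\T^k$, in which $T_0=C\times\T^k$.
\item Let $D$ and $r$ denote the distances to $T_0$ and $S$. There is $c_1>0$ such that every integral cycle $T\in\alpha$ satisfies, for the metric $g_0$,
\begin{equation}\label{coercive}
\MM(T)\geq\MM(T_0)+c_1\int D^2r^{-2}\,\dd\|T\| .
\end{equation}
\end{enumerate}
\end{prp}
\begin{proof}
Let $\hat C$ be the suspension of $\Sigma$ in the sphere $S^N$. Removing a point, we view it in $\R^N$. Near each of its two vertices there is a chart in which it equals $C\cap\{|x|<13\}$. Since $\R^N\times\T^k$ embeds in $\R^{N+k}$, we can place $\hat C\times\T^k$ in a small ball of $M$ disjoint from a smooth connected representative $Y$ of $\alpha$. As $c\geq2$, we can form an oriented connected sum $T_0$ of $Y$ and $\hat C\times\T^k$ away from the two charts. Reflecting a coordinate of $\T^k$ if necessary, $T_0=C\times\T^k$ with its orientation in both charts. Let $g_1$ be a metric on $M$ equal to the flat one for $|x|\leq12$.

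We now extend $\Phi$ to a neighbourhood of $Z=T_0\cup\{|x|\leq10\}$. For $|x|<11$ we keep it. In a thin neighbourhood of $T_0\cap\{11\leq|x|\leq12\}$, we replace $w(\tau)$ by $\eta(a)w(\tau)+1-\eta(a)$, where $\eta$ decreases from 1 to 0. When $\eta=0$, the resulting form is the pull-back of the volume form of $T_0$ by the normal projection, and we use this pull-back near the rest of $T_0$. The form $\Phi$ is closed, and along $T_0\setminus S$ it has norm one and restricts to the volume form.

Let $\Phi'$ be the smooth closed form obtained from $\Phi$ by cutting $\beta$ off inside $\{|x|<1\}$. Its integral over $T_0$ is the volume of $T_0$. Since $\alpha$ is not torsion, there is a closed form $\Psi$ on $M$ with the same integral. The polyhedron $Z$ retracts by deformation onto $T_0$, and integration identifies $H^d(T_0,\R)$ with $\R$ because $T_0\setminus S$ is connected and $\dim S\leq d-3$. So $\Phi'-\Psi$ is exact near $Z$. Cutting off a primitive, we extend $\Phi'$, and hence $\Phi$, from a neighbourhood of $Z$ to a closed form on $M$.

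By (\ref{strict}) and a partition of unity, there is a smooth function $q\geq0$ on $M\setminus S$ which equals $1-|\Phi|_{g_1}^2$ for $|x|\leq9$, vanishes on $T_0$, and is bounded below by a positive multiple of $D^2/r^2$. Put
$$F=|\Phi|_{g_1}^2+q,\qquad g_0=F^{1/d}g_1 .$$
Then $F$ is smooth and positive, and equals 1 on $T_0$ and for $|x|\leq9$. Moreover $1-|\Phi|^2_{g_0}=q/F$. Since $T(\Phi)=T_0(\Phi)=\MM(T_0)$ for every $T\in\alpha$, we get (\ref{coercive}).
\end{proof}
By the constancy theorem, $T_0$ is the only $g_0$-minimizer in $\alpha$. Let $L=\nabla^{\perp*}\nabla^\perp+\cdots$ be its Jacobi operator.
\begin{cor}\label{unique}
If $Lu=0$ on $T_0\setminus S$ and $\int|u|^2/r^2<\infty$, then $u=0$.
\end{cor}
\begin{proof}
Applying (\ref{coercive}) to small normal graphs gives $\int\langle Lu',u'\rangle\geq2c_1\int|u'|^2/r^2$ for compactly supported $u'$. Take $u'=\eta u$, where $\eta$ cuts off inside $\{r<2\sigma\}$. The left hand side equals $\int|\nabla\eta|^2|u|^2$, which tends to zero with $\sigma$.
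\end{proof}

\subsection{Varying the metric}
We work near one of the two tori. Let $I_i$ be the solution of
$$I''+\frac{n-1}rI'-\Big(\frac{h_i}{r^2}+\frac1{100}\Big)I=0$$
of the form $r^{\gamma_i}(1+\sum_{j\geq1}a_jr^{2j})$. The $a_j$ are positive, so $I_i\geq r^{\gamma_i}$. Since $k\geq m$, we can define the Jacobi field
$$v=\sum_{i=1}^m\sin(t_i/10)\,I_i(r)\,\phi_i$$
on $C\times\T^k$. Let $\hat v=\eta(r)v$, where $\eta=1$ for $r\leq8$ and $\eta$ has compact support in $\{r<9\}$. The field $L\hat v$ is supported in $\{8\leq r<9\}$. Choose a smooth function $f$ with support in this region, such that
$$f=0\quad\text{and}\quad\nabla^\perp f=-L\hat v\qquad\text{along }T_0 .$$
For instance, cut off $-\langle X-\pi X,L\hat v(\pi X)\rangle$. Put $g_\epsilon=e^{2\epsilon f/d}g_0$, and let $\mathcal V_\epsilon$ be the set of smooth metrics $g$ with $\|g-g_\epsilon\|_{C^3}<\epsilon^3$.

\begin{prp}\label{linear}
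Let $\epsilon_j\to0$, $g_j\in\mathcal V_{\epsilon_j}$, and let $T_j$ be a $g_j$-minimizer in $\alpha$. Then $T_j\to T_0$, $\int D^2\,\dd\|T_j\|=O(\epsilon_j^2)$, and the graph functions $u_j$ of $T_j$ satisfy $u_j/\epsilon_j\to\hat v$ in $C^2_{loc}(T_0\setminus S)$.
\end{prp}
\begin{proof}
The mass for $g_\epsilon$ is the integral of $e^{\epsilon f}$, and $|f|=O(D)$. Comparing $T_j$ with $T_0$ gives, for the metric $g_0$,
$$\MM(T_j)\leq\MM(T_0)+O\Big(\epsilon_j\int D\,\dd\|T_j\|\Big)+O(\epsilon_j^3).$$
By (\ref{coercive}) and the Cauchy--Schwarz inequality, $\int D^2r^{-2}\,\dd\|T_j\|=O(\epsilon_j^2)$. Since $T_0$ is the only $g_0$-minimizer, $T_j\to T_0$ as currents and as varifolds.

By Allard's theorem and interior estimates, $u_j/\epsilon_j$ subconverges to a field $u$ with $\int|u|^2/r^2<\infty$. It solves the linearized equation $Lu+\nabla^\perp f=0$. So $u=\hat v$ by Corollary \ref{unique}.
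\end{proof}

Identify the ball $B_8$ with a subset of $\{r<8\}\times\T^k$, where $g_\epsilon$ is flat. By the monotonicity formula, for $\epsilon$ small, every minimizer $T$ for a metric of $\mathcal V_\epsilon$ is $\epsilon$-admissible in $B_5$.

Write $t=(t',t'')\in\R^m\times\R^{k-m}$, and let $\DD=\{(y,t')\in\R^N\times\R^m:\ |y|^2+|t'|^2\leq1/4\}$. For $z=(y,t')\in\DD$ and $|t''|\leq1/2$, put
$$p(z)=(\epsilon y,t',t''),\qquad v_{z,s}(X)=s^{-1}\big(v((0,t)+sX)-y^\perp\big).$$
The field $v_{z,s}$ is the blow-up of $T_{p(z),s}$ as $\epsilon\to0$. It is orthogonal to the rotation fields. Hence Propositions \ref{linear} and \ref{blowup} give
\begin{equation}\label{asymptotic}
\begin{gathered}
E(T_{p(z),s})=\epsilon\|v_{z,s}\|+o(\epsilon),\qquad E(T_{p(z),s},\CC)=\epsilon\|v_{z,s}\|+o(\epsilon),\\
\uu(T_{p(z),s})=\epsilon\,\uu_0(v_{z,s})+o(\epsilon).
\end{gathered}
\end{equation}
Since these propositions apply to arbitrary sequences, the errors are uniform in the metric, in $T$, $z$ and $t''$, and in $s\in[s_0,1]$ for any fixed $s_0>0$.

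Consider the linear isomorphism
$$z\mapsto\psi_z=-y^\perp+\sum_{i=1}^mt_i\,r^{\gamma_i}\phi_i$$
from $\R^{N+m}$ to $U$. Let $\bar\gamma=\max\gamma_i<1$. We expand the sines in $v_{z,s}$ and use that $\zeta$ is even in each coordinate $X_{N+i}$ of the spine:
\begin{align}
\uu_0(v_{z,s})(\psi_z)&=\frac1s\int_\CC\zeta|y^\perp|^2+\sum_i\frac{t_i\sin(t_i/10)}s\int_\CC\zeta\cos\Big(\frac{sX_{N+i}}{10}\Big)I_i(sr)\,r^{\gamma_i}|\phi_i|^2\notag\\
&\gtrsim s^{\bar\gamma-1}|z|^2\qquad\text{for }0<s\leq1.\label{outward}
\end{align}
In particular, $\|v_{z,s}\|\to\infty$ as $s\to0$, uniformly for $z\in\partial\DD$.

\subsection{The degree argument}
\textbf{Theorem \ref{main}.} \textit{Under \emph{(L)} and \emph{(S)}, and if $k\geq m\geq1$, there is a nonempty $C^3$-open set of smooth metrics $g$ for which the $\CC$-points of every $g$-minimizer in $\alpha$ form a set of positive $(k-m)$-dimensional Hausdorff measure.}
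\begin{proof}
We first explain how to choose approximating cones continuously. Let
$$J=(\DD\times\{1\})\cup(\partial\DD\times[0,1]).$$
\begin{lemma}\label{select}
There are $\Gamma,\delta_3>0$, depending only on $\CC$, with the following property. Let $\delta\leq\delta_3$, and let $(S_\lambda)_{\lambda\in\DD\times[0,1]}$ be $\delta$-admissible currents in $B_4$ whose mass measures depend continuously on $\lambda$. Assume that $E(S_\lambda)\leq3\delta$ everywhere, and that $E(S_\lambda,\CC)\leq4\delta$ on $J$. Then there is a continuous map $Q:\DD\times[0,1]\to O(N+k)$, equal to the identity on $J$, such that $E(S_\lambda,Q(\lambda)\CC)\leq\Gamma\delta$.
\end{lemma}
\begin{proof}
Cover $\DD\times[0,1]$ by finitely many open sets $W_i$, with cones $K_i\in\OO$ such that $E(S_\lambda,K_i)<5\delta$ on $W_i$. We can arrange that $K_0=\CC$ and that $W_0$ is the only one of these sets which meets $J$. By Lemma \ref{compare}, $\dist(K_i,K_j)\lesssim\delta$ whenever $W_i$ meets $W_j$.

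Embed $\OO$ in a Euclidean space, average the $K_i$ with a partition of unity, and project the result back to $\OO$. We get a continuous map $K$, equal to $\CC$ on $J$, and $E(S_\lambda,K(\lambda))\lesssim\delta$ by Lemma \ref{compare} again. The homotopy lifting property of the fibration $O(N+k)\to\OO$ provides $Q$.
\end{proof}
We now fix the constants, in the following order.
\begin{itemize}
\item Take $\Gamma$ from Lemma \ref{select}, then $R$ and $\delta_0$ from Proposition \ref{exit}.
\item Take $\Lambda\geq1$ such that $\|v_{z,s}\|\leq\Lambda/2$ for $z\in\DD$ and $s\in[1/R,1]$.
\item Take $s_0<1/R$ such that $\|v_{z,s_0}\|\geq4\Lambda$ for $z\in\partial\DD$.
\item Take $\epsilon$ small, and put $\delta=\Lambda\epsilon$.
\end{itemize}
Let $g\in\mathcal V_\epsilon$, let $T$ be a $g$-minimizer in $\alpha$, and fix $t''$ with $|t''|\leq1/2$. The function $e(z,s)=E(T_{p(z),s})$ is continuous. By (\ref{asymptotic}),
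$$e(z,s)\leq\delta\ \text{ on }\DD\times[1/R,1],\qquad e(z,s_0)>3\delta\ \text{ for }z\in\partial\DD .$$
We claim that there is $z\in\DD$ such that $e(z,s)\leq3\delta$ for all $s\in(0,1]$.

Suppose not. Then for each $z$, the set of $s$ such that $2\delta<\max_{[s,1]}e(z,\cdot)<3\delta$ is a nonempty open interval contained in $(0,1/R)$. The condition is open in $(z,s)$, so a partition of unity gives a continuous function $\sigma:\DD\to(0,1/R)$ with
$$2\delta<\max_{[\sigma(z),1]}e(z,\cdot)<3\delta .$$
On $\partial\DD$ we have $\sigma>s_0$.

Apply Lemma \ref{select} to the currents $T_{p(z),s}$ with $\sigma(z)\leq s\leq1$, this interval being identified with $[0,1]$. Its hypothesis on $J$ holds by (\ref{asymptotic}), because $s\geq s_0$ there. Let $Q(z)$ be the resulting orthogonal map at $s=\sigma(z)$, and define
$$G:\DD\to U^*,\qquad G(z)=\uu\big(Q(z)^{-1}T_{p(z),\sigma(z)}\big).$$
This map is continuous, and by Proposition \ref{exit} it has no zero. On the other hand, $Q$ is the identity on $\partial\DD$, so (\ref{asymptotic}) and (\ref{outward}) give $G(z)(\psi_z)>0$ there. If we identify $U^*$ with $\R^{N+m}$ by means of $z\mapsto\psi_z$, then $G$ is a vector field on the ball $\DD$ which points outward along the boundary. By Brouwer's theorem it has a zero. This contradiction proves the claim.

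Let $p=p(z)$ be given by the claim. In our chart, any tangent cone $K$ of $T$ at $p$ is minimizing for the constant metric $g(p)$, and satisfies $E(K)\leq3\delta$. The linear map $g(p)^{1/2}=\mathrm{id}+O(\epsilon^3)$ sends $K$ to a Euclidean minimizing cone with excess $O(\delta)$. For $\epsilon$ small, this cone is congruent to $\CC$ by Corollary \ref{isolated}. Hence $p$ is a $\CC$-point.

Since $t''$ was arbitrary, the $\CC$-points of $T$ project onto a set containing a ball of $\R^{k-m}$. So $\mathcal V_\epsilon$ is the required open set.
\end{proof}

\section{Examples}\label{examples}
\subsection{The Veronese cones}
Let $n\geq4$ be even and $\kappa=\sqrt{n/(n-1)}$. Let $\R^N$ be the space of traceless symmetric $n\times n$ matrices, with the scalar product $\tr(xx')$. The Veronese embedding of the orientable manifold $\RP^{n-1}$ is
$$\theta(z)=\kappa\,(zz^T-\mathrm{id}/n),\qquad z\in S^{n-1}.$$
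It induces $2\kappa^2$ times the round metric. The normal space at $\theta(z)$ consists of the traceless symmetric endomorphisms $\nu$ of $z^\perp$, and the normal connection is the Levi-Civita connection on these tensors. Differentiating $\theta$ twice gives the shape operator
\begin{equation}\label{shape}
A^\nu=\nu/\kappa .
\end{equation}
So the embedding is minimal, $A^tA=\kappa^{-2}$, and
$$H=\frac{n-1}{2n}\,(\nabla^*\nabla-2),$$
where $\nabla^*\nabla$ is computed on the unit sphere $S^{n-1}$.

\begin{prp}\label{spectrum}
The cone $C_n$ satisfies \emph{(S)}, with $m=m_n$.
\end{prp}
\begin{proof}
We use the classical spectral decomposition of the traceless symmetric 2-tensors on $S^{n-1}$, see \cite{Bo}. They form the sum of the irreducible $O(n)$-modules $W_{j,q}$, $j\geq2$, $q\in\{0,1,2\}$, whose Young diagram has two rows of lengths $j$ and $q$. On $W_{j,q}$, the antipodal map acts by $(-1)^{j+q}$, and
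$$\nabla^*\nabla-2=j(j+n-2)+q(q+n-4)-2n .$$
Only the modules with $j+q$ even descend to $\RP^{n-1}$. The eigenvalues of $H$ on $W_{2,0}$, $W_{2,2}$ and $W_{3,1}$ are
$$0,\qquad\frac{(n-1)(n-2)}n,\qquad n-1,$$
and all the others are larger than $n-1$.

The module $W_{2,0}$ has dimension $N$, so it consists of the fields $b^\perp$. The infinitesimal rotations give a nonzero submodule of $W_{3,1}$, hence all of it. Finally $W_{2,2}$ is the space of algebraic Weyl tensors on $\R^n$, which has dimension $m_n$.
\end{proof}
For $n=4$, the ten unstable modes have degree $\gamma=\sqrt{5/2}-1$.

Lawlor \cite{La} proved that $C_n$ is area-minimizing. We need the strict version, for which we refer to the appendix.
\begin{prp}\label{lawlor}
The cone $C_n$ satisfies \emph{(L)}, in $\R^N$ and in any larger Euclidean space.
\end{prp}

Note that $\RP^{n-1}$ is the boundary of the disc bundle of $\mathcal O(-2)$ over $\mathbb{CP}^{n/2-1}$. Since $N\geq2n+1$, general position embeds this oriented $n$-manifold in the unit ball with boundary $\Sigma$. Thus topology alone allows one to smooth $C_n\times\R^k$ near its spine.

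\subsection{Raising the codimension}
\begin{proof}[Proof of Theorem \ref{veronese}]
View $C_n$ in $\R^{n+c}$. On each new normal direction, $H$ acts as the Laplacian of $\Sigma$ on functions. Its eigenvalues are $\frac{n-1}{2n}\,j(j+n-2)$ with $j$ even. The first is $0$, which gives a translation. The second is $n-1$, and its eigenfunctions are the coordinates of $\theta$, which give rotations. So (S) still holds, with the same $m$. By Proposition \ref{lawlor}, Theorem \ref{main} applies with $k=d-n$.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma \ref{hardy}}
We drop the index $j$. All integrals are taken with respect to $\|T\|$. We denote by $\xi$ the oriented tangent plane of $T$, and by $\top$ and $\perp$ the projections onto $\xi$ and its orthogonal complement. We write $x$ for the vector field $(x,0)$. Since $T$ is stationary for a metric which is $\delta^3$-close to the Euclidean one,
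\begin{equation}\label{first}
\int\operatorname{div}_\xi V=O(\delta^3)
\end{equation}
for any fixed $C^1$ vector field $V$ with compact support in $B_4$.\\

\noindent
\textbf{The radial field is almost tangent.}
Let $P$ be the product of $D^2/2$ by a cut-off function of $\tau$, equal to 1 for $\tau\leq\tau_1$ and to 0 for $\tau\geq2\tau_1$. On $\{\tau\leq\tau_1\}$, let $\vartheta$ be the Hilbert--Schmidt distance between the orthogonal projections onto $\xi$ and onto $T_{\pi X}\CC$. Elsewhere, put $\vartheta=1$.

On $\{\tau\leq\tau_1\}$, the Hessian of $P$ is the identity on the normal space of $\CC$. It preserves the tangent space, where it is $O(\tau)$ and has trace $O(\tau^2)$ because $\CC$ is minimal. Elsewhere it is bounded, and $D\gtrsim r$. Hence everywhere off the spine,
$$\operatorname{div}_\xi\nabla P\geq\tfrac14\vartheta^2-O(D^2/r^2),\qquad|(\nabla P)^\top|\lesssim D\vartheta,\qquad|x^\perp|\lesssim r\vartheta+D .$$
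Apply (\ref{first}) to the $C^1$ field $\eta_0^2r^2\nabla P$, where $\eta_0$ has compact support in $B_4$ and equals 1 on $B_3$. By the Cauchy--Schwarz inequality, $\int\eta_0^2r^2\vartheta^2=O(\delta^2)$. Therefore
\begin{equation}\label{radial}
\int_{B_3}|x^\perp|^2=O(\delta^2).
\end{equation}

\noindent
\textbf{The calibration defect is small.}
Let $\eta=\eta_1(r)\eta_2(t)$, where $\eta_1=1$ for $r\leq1$, $\eta_2=1$ for $|t|\leq1$, and $\eta$ is supported in $\{r<2,\ |t|<2\}$. Let $e_i=\partial/\partial t_i$. We have
$$\operatorname{div}_\xi x=n+\sum_i|e_i^\perp|^2,\qquad\langle e_i^\top,x\rangle=-\langle e_i^\perp,x^\perp\rangle .$$
So (\ref{first}) for $V=\eta^2x$ reads
$$\int\eta^2\Big(n+\sum_i|e_i^\perp|^2\Big)=-\int\partial_r(\eta^2)\,\frac{|x^\top|^2}r+2\sum_i\int\eta\,\partial_{t_i}\eta\,\langle e_i^\perp,x^\perp\rangle+O(\delta^3).$$
Since $T$ is a cycle, Stokes' formula for $\eta^2\beta\wedge\dd t$ gives
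$$\int\eta^2\,\Phi(\xi)=-\int\partial_r(\eta^2)\,(\dd r\wedge\beta\wedge\dd t)(\xi).$$
Subtract $n$ times the second identity from the first. The terms $\langle e_i^\perp,x^\perp\rangle$ are absorbed by the Cauchy--Schwarz inequality and (\ref{radial}), and we get
$$n\int\eta^2\big(1-\Phi(\xi)\big)\leq\int|\partial_r(\eta^2)|\,\Big|\frac{|x^\top|^2}r-n\,(\dd r\wedge\beta\wedge\dd t)(\xi)\Big|+O(\delta^2).$$

The last integrand is supported in $\{r\geq1\}$. There $T$ is a graph over $\CC$, with the same orientation and with $C^1$ norm $O(\delta)$. Along this graph, $|x^\top|^2/r=r+O(\delta^2)$, $w(\tau)=1+O(\delta^2)$, and $r-a=O(\delta^2)$ in $C^1$. Thus
$$n\,(\dd r\wedge\beta\wedge\dd t)(\xi)=r\,(\pi^*\mathrm{vol}_\CC)(\xi)+O(\delta^2)=r+O(\delta^2),$$
because the area element of a graph over a minimal submanifold has no linear term. Hence $\int_{B_1}(1-\Phi(\xi))=O(\delta^2)$, and (\ref{strict}) concludes the proof.\qed

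\subsection{Computation of the calibration}
\begin{proof}[Proof of Proposition \ref{lawlor}]
Write $\nu=(\nu',\nu'')$, where $\nu'$ is the component in the space of matrices. If $\tau<\kappa$, the largest eigenvalue of the matrix $a(\theta(z)+\nu')$ is simple, equals $a/\kappa$, and has eigenvector $z$. So $x$ determines $a$, $\theta$ and $\nu$.

Put $s=\tau^2$. By (\ref{shape}), the eigenvalues $\lambda_i$ of $A^\nu$ satisfy
$$\sum\lambda_i=0,\qquad\sum\lambda_i^2\leq\frac{n-1}n\,s .$$
In particular $\Delta=\det(\mathrm{id}-A^\nu)$ is positive for $\tau<\kappa$, so that $(a,\theta,\nu)$ are coordinates there. We take $\tau_0=\kappa>1$.

The covectors $\dd a$ and $\dd(a\tau)$ are orthonormal, and they are orthogonal to the covectors pulled back by $\theta$. Moreover $|a^{n-1}\omega|=1/\Delta$. Since
$$\dd\beta=a^{n-1}\Big(\big(w-\frac\tau nw'\big)\,\dd a+\frac{w'}n\,\dd(a\tau)\Big)\wedge\omega,$$
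we find
$$|\dd\beta|^2=\Delta^{-2}\Big(\big(w-\frac\tau nw'\big)^2+\frac{w'^2}{n^2}\Big).$$
For $w=(1-\tau^2)^{n/2}$ and $\tau<1$, this is
$$|\dd\beta|^2=\Delta^{-2}(1-s)^{n-2}(1+s).$$

If $n=4$, there are three eigenvalues, and $|\lambda_1\lambda_2\lambda_3|\leq(\sum\lambda_i^2)^{3/2}/(3\sqrt6)\leq\tau^3/10$. So
$$\Delta=1-\tfrac12\sum\lambda_i^2-\lambda_1\lambda_2\lambda_3\geq1-\tfrac{19}{40}s,\qquad|\dd\beta|^2\leq\frac{1-s}{1-\frac{19}{20}s}\leq1-\frac s{20}.$$
If $n\geq6$, then
$$-\log\Delta=\sum_{j\geq2}\frac1j\sum_i\lambda_i^j\leq\sum_{j\geq2}\frac{\tau^j}j\leq-\log(1-s),$$
so that $|\dd\beta|^2\leq(1-s)^{n-4}(1+s)\leq1-s$.

It remains to smooth $w$ at $\tau=1$. There $w$ vanishes to order at least two, and $\Delta$ is bounded away from zero. If we cut $w$ off on an interval $[1-\sigma,1]$ and extend it by zero, then $|\dd\beta|=O(\sigma)$ on this interval. For $\sigma$ small, this gives (L).
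\end{proof}

\end{document}
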